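\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Wilde's problem for modular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent\textbf{Proof:}\quad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\maketitle

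\begin{abstract}
We prove an analogue of Wilde's conjecture on zeros of group characters for every modular category: if $S_{XY}\ne 0$, then the order of the twist of $Y$ is bounded by the formal codegree of $X$. We also bound the conductor of each row of the $S$-matrix in terms of its formal codegree and its twist. No integrality or unitarity is assumed.
\end{abstract}

\section{Introduction}

The modular data of a rational conformal field theory resemble the character table of a finite group. The rows of the $S$-matrix of a modular category $\M$ give the characters of its fusion ring, and their values are cyclotomic \cite{CG}. The twists $\theta_X$ are roots of unity by Vafa \cite{V} and Anderson--Moore \cite{AM}, and their orders take the place of the orders of group elements. Etingof and Gelaki \cite{EG} showed that $\dim(X)^2$ divides $\dim\M$ for every simple object $X$. Etingof \cite{E} showed that the order of every twist divides $(\dim\M)^3$. Bruillard, Ng, Rowell and Wang \cite{BNRW} proved an analogue of Cauchy's theorem.

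For groups one also has finer results attached to a single irreducible character $\chi$ of $G$. By Brauer and Nesbitt \cite{BN}, if $\chi(g)\ne0$, then every prime divisor of the order of $g$ divides $|G|/\chi(1)$. Wilde \cite{W} conjectured that the order of $g$ itself divides $|G|/\chi(1)$, and proved that it divides the square of this number. On the categorical side, Gelaki, Naidu and Nikshych \cite{GNN} extended Burnside's theorem on the existence of zeros to weakly integral modular categories (see also \cite{BP}). Their theorem does not say where the zeros are. Our aim is to solve Wilde's problem for the $S$-matrix of an arbitrary modular category.

For a simple object $X$, let $f_X=\dim\M/\dim(X)^2$ be its formal codegree \cite{O}. This is an algebraic integer. We write $F_X$ for the least positive rational integer divisible by $f_X$. The first of our two main results is the following (Theorem \ref{main1}).

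\medskip\noindent
\textbf{Theorem 1.}
{\it Let $X$ be a simple object of a modular category. Let $N_X$ be the least common multiple of the orders of $\theta_Y$, where $Y$ runs over the simple objects with $S_{XY}\ne0$. Then $N_X$ divides $4F_X$, and $N_X$ and $F_X$ have the same prime divisors.}
\medskip

Thus a row with small codegree vanishes at every object whose twist has large order. The constant $4$ cannot be lowered.

The second result concerns the nonzero entries. Let $c_X$ be the conductor of the field generated by the numbers $S_{XY}/\dim(X)$, where $Y$ is arbitrary. A trace computation shows that $c_X$ divides $4F_X$. When the twist of $X$ has small order, we can essentially replace this bound by its square root (Theorem \ref{main2}). Let $t_X$ be the twist of $X$ normalized by the central charge as in Section 2.

\medskip\noindent
\textbf{Theorem 2.}
{\it Let $m_X$ be the order of $t_X$ and let $r_X$ be the product of the primes dividing $F_X$. Then $c_X^2$ divides $4F_X\cdot\mathrm{lcm}(m_X,2r_X)$.}
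\medskip

This bound is attained at every prime $p\geq5$. We do not claim that its power of $2$ is optimal.

We have not seen these two questions stated in print for modular categories. Theorem 1 also does not prove Wilde's conjecture for groups. For the Drinfeld double of $G$ the codegree of $\chi$ is $(|G|/\chi(1))^2$, so we recover Wilde's theorem up to the factor $4$.

Our tool is the modular transformation law of the traces of cyclic rotations on the spaces $\Hom(Y,X^{\otimes m})$, due to Ng and Schauenburg \cite{NS}. Reducing such traces modulo a prime is the idea behind the Cauchy theorems of \cite{KSZ} and \cite{BNRW}. We use it to control the denominators of the primary factors of the modular representation. The decomposition of that representation by primes is also used in \cite{S} and \cite{PG} to study global dimensions. The main difficulty lies in Theorem 2. Galois symmetry supplies only one factor $c_X$. The second comes from the vanishing of certain matrix coefficients of $\SL_2(\Z/p^a\Z)$.

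Section 2 fixes the notation and recalls the Galois symmetry. In Section 3 we prove the integrality statement. Theorem 1 is proved in Section 4 and Theorem 2 in Section 5.

\section{Basic definitions}

We refer to \cite{EGNO} for modular categories and follow the conventions of \cite{NS}. We use the following notation throughout.

\medskip\noindent
(a) $\M$ is a modular category over $\C$ with simple objects $U_i$, $i\in I$, where $U_0$ is the unit. It has dimensions $d_i$, twists $\theta_i$ and $S$-matrix $(S_{ij})$. The $d_i=S_{i0}$ are real and nonzero, and $D=\sum_i d_i^2$.

\medskip\noindent
(b) $R=K_0(\M)\otimes\C$ has the basis $e_i=[U_i]$. This basis is orthonormal for a Hermitian product $\la\ ,\ \ra$, linear in the first variable. Multiplication by $x\in R$ is denoted by $L_x$.

\medskip\noindent
(c) The maps $\chi_i:e_j\mapsto S_{ij}/d_i$ are the distinct characters of $R$. Their values on $K_0(\M)$ are algebraic integers and generate a field $\Q(\chi_i)$ of conductor $c_i$. We put $f_i=D/d_i^2=\sum_j|\chi_i(e_j)|^2$. The integer $F_i$ is the least positive one such that $F_i/f_i$ is an algebraic integer.

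\medskip\noindent
(d) In $\SL_2(\Z)$ we put
$$
\fs=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\ft=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\fy=\fs^{-1}\ft\fs=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
$$
The elements $\ft$ and $\fy$ generate $\SL_2(\Z)$.

\medskip\noindent
(e) We fix a cube root $\gamma$ of $D^{-1/2}\sum_i d_i^2\theta_i$ and put $t_i=\theta_i/\gamma$. The modular representation $\rho$ on $R$ is given by $\rho(\fs)=s=S/\sqrt D$ and $\rho(\ft)=t=\diag(t_i)$. The matrix $s$ is symmetric and unitary. Moreover,
\begin{equation}\label{verlinde}
sL_xs^{-1}=\diag(\chi_i(x)),\qquad s_{ij}=\chi_i(e_j)s_{i0},\qquad s_{i0}^2=1/f_i .
\end{equation}

\medskip\noindent
(f) $\zeta_m=e^{2\pi\sqrt{-1}/m}$. For a prime $p$, $v_p$ is the $p$-adic valuation on $\Z$, and $\OO_p$ is the ring of algebraic numbers that are integral at every prime above $p$.

\medskip
Let $n$ be a positive multiple of the order of $t$. For $l\in(\Z/n\Z)^\times$ let $\sigma_l$ be the automorphism $\zeta_n\mapsto\zeta_n^l$ of $\Q(\zeta_n)$.

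\begin{thm}[{\cite[Theorem II]{DLN}, see also \cite{CG}, \cite{NS}}]\label{galois}
The representation $\rho$ factors through $\SL_2(\Z/n\Z)$ and has entries in $\Q(\zeta_n)$. The matrix $H_l=\rho(\diag(l^{-1},l))$ is a signed permutation matrix. If we write $H_le_i=\pm e_{l\cdot i}$, then
\begin{equation}\label{gal}
\sigma_l(s)=sH_l=H_l^{-1}s,\qquad t_{l\cdot i}=t_i^{\,l^2}.
\end{equation}
\end{thm}

In particular $\sigma_l\chi_i=\chi_{l\cdot i}$. Hence $l\cdot i=i$ if and only if $\sigma_l$ is trivial on $\Q(\chi_i)$.

When a prime $p$ is under discussion, we take $n$ divisible by $p^2$ and write $n=p^an'$ with $p\nmid n'$. The Chinese remainder theorem gives
$$
\rho(g)=\rho_p(g)\rho_{p'}(g),
$$
where $\rho_p$ and $\rho_{p'}$ have commuting images and factor through $\SL_2(\Z/p^a\Z)$ and $\SL_2(\Z/n'\Z)$, respectively. We put
\begin{equation}\label{uy}
u=\rho_p(\ft)=\diag(u_j),\qquad y=\rho_p(\fy)=s^{-1}us .
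\end{equation}
Then $u_j$ is the $p$-primary part of $t_j$, and $u_j/u_0$ is that of $\theta_j$.

For $1\leq r\leq a$ put
$$
\Sigma_r=\{l\in(\Z/n\Z)^\times\mid l\equiv1 \bmod p^rn'\},\qquad K_r=\Q(\zeta_{p^rn'}).
$$
The field $K_r$ is the fixed field of $\Sigma_r$. Set $\kappa=0$ if $p$ is odd and $\kappa=1$ if $p=2$. The group $\Sigma_{1+\kappa}$ is a cyclic $p$-group, and its subgroups are the $\Sigma_r$ with $r\geq1+\kappa$. By \eqref{gal},
\begin{equation}\label{stab}
l\in\Sigma_{1+\kappa},\quad l\cdot j=j,\quad \ord(u_j)=p^r>1
\quad\Longrightarrow\quad l\equiv1\bmod p^{r-\kappa}.
\end{equation}

\begin{lem}\label{trace}
For $1\leq r\leq r'\leq a$, the trace from $K_{r'}$ to $K_r$ maps $K_{r'}\cap\OO_p$ into $p^{r'-r}\OO_p$.
\end{lem}

\pf The powers $\zeta_{p^{r'}}^k$, $0\leq k<p^{r'-r}$, form a basis of $K_{r'}\cap\OO_p$ over $K_r\cap\OO_p$. The trace of $1$ is $p^{r'-r}$, and the other basis elements have trace zero. \qed

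\section{A generalization of the Cauchy theorem}

\subsection{Traces of rotations}

For $m\geq1$ we define a linear map $\Phi_m:R\to R$ by
\begin{equation}\label{Phi}
\Phi_m(x)=s\,t^mL_x\,t^{-m}s^{-1}e_0 .
\end{equation}
In terms of the fusion rules $N_{jj'}^k$, the coefficient of $e_i$ in $\Phi_m(e_k)$ is
$$
\Phi_m(e_k)_i=\frac1D\sum_{j,j'}N_{jj'}^k\,S_{ij}\,d_{j'}\,(\theta_j/\theta_{j'})^m .
$$
This is the generalized Bantay formula of Ng and Schauenburg for the indicator of $U_k$ with respect to the central object $U_i$. We need the following part of their theory.

\begin{thm}[\cite{NS}]\label{rot}
The number $\Phi_m(e_k)_i$ is the trace of a linear operator $E$ on $\Hom(U_i,U_k^{\otimes m})$ such that $E^m=\theta_i^{-1}\mathrm{id}$.
\end{thm}

\begin{lem}\label{frob}
Let $A$ be the localization of $\Z[\zeta_n]$ at a prime above $p$, with uniformizer $\pi$. Let $m$ be a power of $p$, and let $z\in R$ have coefficients in $A$. If $z^m\equiv0\bmod\pi$, then $\Phi_m(z)\equiv0\bmod\pi$.
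\end{lem}

\pf By Theorem \ref{rot}, $\Phi_m(e_k)_i$ is a sum of $m$-th roots of $\theta_i^{-1}$, and the number of terms is $(e_k^m)_i$. So it lies in $A$, and its $m$-th power is congruent to $\theta_i^{-1}(e_k^m)_i$ modulo $\pi$. The fusion ring is commutative, so for $z=\sum_kz_ke_k$ we obtain
$$
(\Phi_m(z)_i)^m\equiv\theta_i^{-1}\sum_kz_k^m(e_k^m)_i\equiv\theta_i^{-1}(z^m)_i\equiv0\pmod\pi .
$$
The residue ring is a field, and the assertion follows. \qed

\subsection{Denominators of the modular representation}

The Cauchy theorem of \cite{BNRW} implies that $s$ is integral at the primes not dividing the order of $t$. We need the corresponding statement for each factor $\rho_{p'}$.

\begin{prop}\label{integral}
For every prime $p$, the matrices $\rho_{p'}(g)$ have entries in $\OO_p$. Consequently the matrices $\rho_p(g)$ have entries in $\OO_\ell$ for every prime $\ell\ne p$.
\end{prop}

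\pf Put $t'=\rho_{p'}(\ft)$ and $y'=\rho_{p'}(\fy)=s^{-1}t's$. By \eqref{verlinde} we have $y'=L_x$, where $x=y'e_0$. The coefficients of $x$ lie in $\Q(\zeta_n)$, and $x^n=e_0$.

Choose a power $m\geq n$ of $p$ with $m\equiv0\bmod p^a$ and $m\equiv1\bmod n'$. Then $t^m=t'$. In $\SL_2(\Z)$ we have
$$
\fs\,\ft\,\fy\,\ft^{-1}\fs^{-1}=\begin{pmatrix}2&1\\-1&0\end{pmatrix}=\ft^{-1}\fy\,\ft .
$$
Since $\rho_p(\fs)$ commutes with $t'$ and $y'$, formula \eqref{Phi} gives
\begin{equation}\label{fixed}
\Phi_m(x)=t'^{-1}y't'e_0=t'_0\,t'^{-1}x .
\end{equation}
Thus $\Phi_m$ multiplies each coefficient of $x$ by a root of unity.

Take $A$ and $\pi$ as in Lemma \ref{frob}, and suppose that some coefficient of $x$ is not in $A$. Then there is $k>0$ such that $z=\pi^kx$ has coefficients in $A$ and is nonzero modulo $\pi$. We have $z^n=\pi^{kn}e_0$, so $z^m\equiv0\bmod\pi$. Lemma \ref{frob} now gives $\Phi_m(z)\equiv0\bmod\pi$, which contradicts \eqref{fixed}.

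Therefore $y'=L_x$ has entries in $\OO_p$. The same is true of $t'$, and these two matrices generate the finite group $\rho_{p'}(\SL_2(\Z))$. The last assertion holds because the image of $\rho_p$ lies in that of $\rho_{\ell'}$. \qed

\section{Zeros of the $S$-matrix}

\subsection{The distribution of twists along a row}

We fix $i\in I$ and a prime $p$, and put $b=v_p(F_i)$. Define
$$
\mu(j)=|s_{ij}|^2=|\chi_i(e_j)|^2/f_i .
$$
This is a probability measure on $I$ whose support contains $0$. By \eqref{gal} and the definition of $F_i$,
\begin{equation}\label{mu}
\sigma_l(\mu(j))=\mu(l\cdot j),\qquad p^b\mu(j)\in\OO_p .
\end{equation}
Put $q=p^{b+2\kappa}$ if $b>0$, and $q=1$ if $b=0$. For a $p^a$-th root of unity $\xi$ we set
$$
J_\xi=\{j\in I\mid u_j^q=\xi\},\qquad \mu(J_\xi)=\sum_{j\in J_\xi}\mu(j).
$$

\begin{lem}\label{algint}
Each $\mu(J_\xi)$ is an algebraic integer.
\end{lem}

\pf By \eqref{uy} we have $\la y^ke_i,e_i\ra=\sum_j\mu(j)u_j^k$. Hence
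$$
\mu(J_\xi)=\frac1{p^a}\sum_{k=0}^{p^a-1}\xi^{-k}\la y^{qk}e_i,e_i\ra .
$$
By Proposition \ref{integral} this lies in $\OO_\ell$ for all $\ell\ne p$.

It remains to show that $\mu(J_\xi)\in\OO_p$. For $b=0$ this is contained in \eqref{mu}, so let $b>0$. The total mass is $1$, so we may also assume that $\xi$ has order $p^r>1$. Put $r_0=r$ if $p$ is odd, and $r_0=\max(r-1,2)$ if $p=2$. Every $l\in\Sigma_{r_0}$ satisfies $l^2\equiv1\bmod p^r$, and so $\Sigma_{r_0}$ preserves $J_\xi$.

Let $j\in J_\xi$, and let $\Sigma_{r'}$ be its stabilizer in $\Sigma_{r_0}$. The order of $u_j$ is $p^{r+b+2\kappa}$. By \eqref{stab},
$$
r'\geq r+b+\kappa\geq r_0+b .
$$
By \eqref{mu}, $\mu(j)$ lies in $K_{r'}$, and the mass of the orbit of $j$ is the trace of $\mu(j)$ from $K_{r'}$ to $K_{r_0}$. By Lemma \ref{trace} this mass lies in $p^{r'-r_0-b}\OO_p\subset\OO_p$. Summing over the orbits proves the lemma. \qed

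We conclude by an argument in the style of Burnside.

\begin{prop}\label{constant}
If $S_{ij}\ne0$, then $u_j^q=u_0^q$.
\end{prop}

\pf Take $\xi=u_0^q$. Then $\mu(J_\xi)\geq\mu(0)>0$. By \eqref{mu}, every Galois conjugate of $\mu(J_\xi)$ is the mass of a subset of $I$, and so lies in $[0,1]$. By Lemma \ref{algint} the product of these conjugates is a nonzero integer. Hence $\mu(J_\xi)=1$, and $J_\xi$ contains the support of $\mu$. \qed

Next we treat the analogue of characters of defect zero.

\begin{prop}\label{defect}
The following are equivalent:
\begin{enumerate}
\item[(i)] $p\nmid F_i$;
\item[(ii)] $\theta_j$ has order prime to $p$ whenever $S_{ij}\ne0$.
\end{enumerate}
If they hold, then $p\nmid c_i$.
\end{prop}

\pf Proposition \ref{constant} with $b=0$ shows that (i) implies (ii).

Assume (ii). Then $use_i=u_0se_i$, that is, $ye_i=u_0e_i$. We also have $ue_i=u_ie_i$. So the image of $\rho_p$ acts on $\C e_i$ by roots of unity. By Proposition \ref{integral}, the vector $se_i=\rho_{p'}(\fs)\rho_p(\fs)e_i$ has coefficients in $\OO_p$. In particular $1/f_i=s_{i0}^2\in\OO_p$, which is (i).

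Finally, if $l\equiv1\bmod n'$, then $H_l$ lies in the image of $\rho_p$, and so $l\cdot i=i$. Therefore $\Q(\chi_i)\subset\Q(\zeta_{n'})$. \qed

\subsection{The vanishing theorem}

Applying Propositions \ref{constant} and \ref{defect} to every prime, we obtain the first main theorem.

\begin{thm}\label{main1}
Let $N_i$ be the least common multiple of the orders of those $\theta_j$ for which $S_{ij}\ne0$. Then $N_i$ divides $4F_i$, and $N_i$ and $F_i$ have the same prime divisors.
\end{thm}

\begin{rem}
The Ising category has $F_0=4$ and $N_0=16$. A pointed modular category on a cyclic group of odd order has $N_i=F_i$ for all $i$. So the bound is sharp at every prime.

For an example of a forced zero, take the integer spin part of $\mathfrak{sl}_2$ at level $7$. Its simple objects are labelled by $j=1,3,5,7$, with $\theta_j=\zeta_{36}^{j^2-1}$ and $S_{jk}$ proportional to $\sin(\pi jk/9)$. Here $f_3=3$, while $\theta_3$ has order $9$. The theorem gives $S_{33}=0$.
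\end{rem}

Let $V$ be a simple, self-dual, rational and $C_2$-cofinite vertex operator algebra of CFT type. By Huang \cite{H}, its modules form a modular category. Its twists are $e^{2\pi\sqrt{-1}h_j}$, where the $h_j$ are the conformal weights of the irreducible modules $M^j$. Up to normalization and duality, its $S$-matrix is the one by which the trace functions of Zhu \cite{Z} transform.

\begin{cor}
If the trace function of $M^j$ occurs in the transform of the trace function of $M^i$ under $\tau\mapsto-1/\tau$, then $4F_ih_j\in\Z$. If moreover $F_i$ is odd, then $F_ih_j\in\Z$.
\end{cor}

\section{Conductors}

We keep $i$, $p$ and $b=v_p(F_i)$, and put $e=v_p(c_i)$. Let $g\geq1+\kappa$ be the least integer such that $H_le_i=e_i$ for all $l\in\Sigma_g$. By \eqref{gal}, all the $s_{ij}$ lie in $K_g$. In particular $e\leq g$.

\subsection{A weighted sum over the Galois orbit}

Let $h$ be an integer with $1+\kappa\leq h<g$. Put $\zeta=\zeta_{p^g}$ and define
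$$
w=\sum_{l\in\Sigma_h/\Sigma_g}\zeta^lH_le_i,\qquad \beta(j)=|(sw)_j|^2 .
$$
The stabilizer of the label $i$ in $\Sigma_h$ acts on $e_i$ by a sign character with kernel $\Sigma_g$. So this stabilizer is $\Sigma_{g-\delta}$ for some $\delta\in\{0,\kappa\}$, and
\begin{equation}\label{eg}
e\leq g-\delta .
\end{equation}

\begin{lem}\label{w}
The following hold.
\begin{enumerate}
\item[(i)] $\sum_j\beta(j)=\la w,w\ra=p^{g-h+\delta}$.
\item[(ii)] $\beta(j)\in p^{2(g-h)-b}\OO_p$ for all $j$.
\item[(iii)] $H_lw=\zeta^{1-l}w$ for $l\in\Sigma_{g-1}$.
\item[(iv)] $\beta$ is constant on the orbits of $\Sigma_{g-1}$. Each orbit on which it is nonzero has length divisible by $p^{1-\kappa}$.
\end{enumerate}
\end{lem}

\pf (i) If $\delta=0$, the $p^{g-h}$ summands of $w$ are orthonormal. If $\delta=1$, then $p=2$, and the nontrivial element of $\Sigma_{g-1}/\Sigma_g$ changes the signs of both $\zeta^l$ and $H_le_i$. So the summands coincide in pairs, and $\la w,w\ra=4\cdot2^{g-h-1}$.

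(ii) Let $\lambda$ be a square root of $(-1)^{(p-1)/2}p$ if $p$ is odd, and let $\lambda=1+\sqrt{-1}$ if $p=2$. Then $\lambda\in K_h$ and $|\lambda|^2=p$. By \eqref{verlinde}, $\lambda^bs_{ij}\in\OO_p$. By \eqref{gal}, $(sw)_j$ is the trace of $\zeta s_{ij}$ from $K_g$ to $K_h$. Lemma \ref{trace} gives $(sw)_j\in p^{g-h}\lambda^{-b}\OO_p$.

(iii) For $l\in\Sigma_{g-1}$ and $l'\in\Sigma_h$ we have $ll'\equiv l+l'-1\bmod p^g$. Hence $\zeta^{l'}H_{ll'}e_i=\zeta^{1-l}\zeta^{ll'}H_{ll'}e_i$. Now sum over $l'$.

(iv) By (iii) and \eqref{gal}, $H_l^{-1}sw=\zeta^{1-l}sw$ for $l\in\Sigma_{g-1}$. So $\beta$ is constant on orbits. Let $p$ be odd, and suppose that a generator $l$ of $\Sigma_{g-1}$ fixes $j$. Then $\pm(sw)_j=\zeta^{1-l}(sw)_j$, where $\zeta^{1-l}$ has order $p$. Thus $\beta(j)=0$. \qed

\begin{prop}\label{crude}
We have $e\leq b+2\kappa$.
\end{prop}

\pf If $b=0$, this follows from Proposition \ref{defect}. If $b>0$ and $g=1+\kappa$, it follows from $e\leq g$. If $g>1+\kappa$, we take $h=1+\kappa$ in Lemma \ref{w}. Parts (i), (ii) and (iv) give
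$$
g-h+\delta\geq(1-\kappa)+2(g-h)-b .
$$
This says that $g-\delta\leq b+2\kappa$, and we conclude by \eqref{eg}. \qed

\subsection{Vanishing of matrix coefficients}

We now assume that $1+\kappa\leq h<g$ and $u_i^{p^h}=1$. By \eqref{gal}, $u_{l\cdot i}=u_i$ for $l\in\Sigma_h$. Hence $uw=u_iw$.

We partition $I$ into the sets
$$
I_g=\{j\mid u_j^{p^g}=1\},\qquad I_r=\{j\mid \ord(u_j)=p^r\}\quad(g<r\leq a).
$$
For $g\leq r\leq a$ define $z_r\in R$ by $sz_r=\sum_{j\in I_r}(sw)_je_j$. Then $w$ is the orthogonal sum of the $z_r$. By \eqref{uy}, $y^{p^r}z_r=z_r$ and
\begin{equation}\label{fourier}
\la y^mz_r,z_r\ra=\sum_{j\in I_r}\beta(j)u_j^m .
\end{equation}

\begin{lem}\label{eigen}
We have $uz_r=u_iz_r$, and $H_lz_r=\zeta^{1-l}z_r$ for $l\in\Sigma_{g-1}$.
\end{lem}

\pf Let $\Gamma_r$ be the kernel of $\SL_2(\Z/p^a\Z)\to\SL_2(\Z/p^r\Z)$. Let $P_r$ be the average of $\rho_p$ over $\Gamma_r$. Since $\Gamma_r$ is normal, $P_r$ commutes with $u$ and $H_l$.

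Every element of $\Gamma_r$ is uniquely a product $\fy^k\,\diag(l^{-1},l)\,\ft^{k'}$, with $k,k',l$ taken modulo $p^a$ and $k\equiv k'\equiv l-1\equiv0\bmod p^r$. The last two factors fix $w$, because $r\geq g>h$. So $P_rw$ is the projection of $w$ to the fixed space of $y^{p^r}$. That is,
$$
P_rw=z_g+z_{g+1}+\cdots+z_r .
$$
These partial sums satisfy the same eigenvalue equations as $w$, and hence so do the $z_r$. \qed

\begin{lem}\label{vanish}
If $r-g+1\leq v_p(m)\leq g-1$, then $\la y^mz_r,z_r\ra=0$.
\end{lem}

\pf Choose an integer $k$ with $v_p(mk)=g-1$. Let $l\in\Sigma_{g-1}$ be congruent to $1-mk$ modulo $p^a$. In $\SL_2(\Z/p^a\Z)$ we have
$$
\fy^m\ft^k=\begin{pmatrix}1&k\\-m&l\end{pmatrix}=\ft^{k/l}\,\diag(l^{-1},l)\,\fy^{m/l} .
$$
Therefore $y^mu^k=u^{k/l}H_ly^{m/l}$. Since $v_p(m)+g-1\geq r$, we have $y^{m/l}z_r=y^mz_r$. Since $h\leq g-1$, we have $u_i^{k/l}=u_i^k$. The operators $u$ and $H_l$ are unitary, so Lemma \ref{eigen} gives
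$$
u_i^k\la y^mz_r,z_r\ra=\la u^{k/l}H_ly^mz_r,z_r\ra=u_i^k\,\zeta^{1-l}\la y^mz_r,z_r\ra .
$$
As $\zeta^{1-l}\ne1$, the matrix coefficient is zero. \qed

\begin{lem}\label{mass}
For $g\leq r\leq a$ we have $\la z_r,z_r\ra\in p^{\,g-\kappa+2(g-h)-b}\OO_p$.
\end{lem}

\pf Put $\alpha=r-g+1$. The group $\Sigma_{g-1}$ preserves $I_r$. Each of its orbits in $I_r$ on which $\beta\ne0$ has length divisible by $p^{\alpha-\kappa}$. This is Lemma \ref{w}\,(iv) for $r=g$, and it follows from \eqref{stab} for $r>g$. By Lemma \ref{w}\,(ii), every $\Sigma_{g-1}$-stable subset $J\subset I_r$ therefore satisfies
\begin{equation}\label{orbit}
\sum_{j\in J}\beta(j)\in p^{\,\alpha-\kappa+2(g-h)-b}\OO_p .
\end{equation}
If $\alpha\geq g$, the lemma is the case $J=I_r$.

Suppose that $\alpha\leq g-1$. For $j\in I_r$, the number $u_j^{p^\alpha}$ is a $p^{g-1}$-th root of unity. For each such root of unity $\xi$ put
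$$
B(\xi)=\sum_{j\in I_r,\ u_j^{p^\alpha}=\xi}\beta(j).
$$
The index set is $\Sigma_{g-1}$-stable by \eqref{gal}, so \eqref{orbit} applies to $B(\xi)$. By \eqref{fourier} and Lemma \ref{vanish},
$$
\sum_\xi B(\xi)\xi^k=\la y^{p^\alpha k}z_r,z_r\ra=0\qquad\text{unless }p^{g-\alpha}\mid k .
$$
By Fourier inversion, $B$ is constant on the cosets of the group of $p^{g-\alpha}$-th roots of unity. Hence $\la z_r,z_r\ra=\sum_\xi B(\xi)$ is $p^{g-\alpha}$ times a sum of values of $B$. Together with \eqref{orbit} this proves the lemma. \qed

\subsection{The bound for the conductor}

We can now prove the second main theorem.

\begin{thm}\label{main2}
Let $p$ be a prime and let $h=\max(v_p(\ord\,t_i),1+\kappa)$. Then
\begin{equation}\label{bound}
2v_p(c_i)\leq v_p(F_i)+h+2\kappa .
\end{equation}
Consequently $c_i^2$ divides $4F_i\cdot\mathrm{lcm}(\ord\,t_i,2r_i)$, where $r_i$ is the product of the primes dividing $F_i$.
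\end{thm}

\pf If $g\leq h$, then $e\leq h$, and \eqref{bound} follows from Proposition \ref{crude}.

Let $g>h$. We sum the numbers $\la z_r,z_r\ra$ over $r$, and compare Lemma \ref{mass} with Lemma \ref{w}\,(i). This gives
$$
g-h+\delta\geq g-\kappa+2(g-h)-b .
$$
By \eqref{eg} we obtain $2e\leq2g-\delta\leq b+h+\kappa$, which proves \eqref{bound}.

For the last assertion, we use \eqref{bound} at the primes dividing $F_i$. By Proposition \ref{defect}, no other prime divides $c_i$. \qed

\begin{rem}
Let $p\geq5$, and consider the pointed category on $\Z/p^b\Z$ with $\theta_x=\zeta_{p^b}^{x^2}$. For $x=p^k$ with $2k<b$ we have $e=b-k$ and $h=b-2k$. So \eqref{bound} is an equality.

The condition $h\geq1$ cannot be dropped. In the center of the Fibonacci category we may take $\gamma=1$, and the unit object has $t_0=1$ and $c_0=F_0=5$.
\end{rem}

\begin{cor}
Let $H$ be a semisimple quasi-Hopf algebra over $\C$, and let $X$ be a simple module over its Drinfeld double. Then for every odd prime $p$,
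$$
2v_p(c_X)\leq 2v_p(\dim H/\dim X)+v_p(\ord\,\theta_X).
$$
In particular, if $\theta_X=1$, the odd part of $c_X$ divides $\dim H/\dim X$.
\end{cor}

\pf For a Drinfeld center we may take $\gamma=1$. Here $F_X=(\dim H/\dim X)^2$ is the square of an integer. If $p$ divides the order of $\theta_X$, the assertion is \eqref{bound}. Otherwise \eqref{bound} reads $2e\leq b+1$ with $b$ even, so $2e\leq b$. \qed

\end{document}
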